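\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prt}{\partial}
\def\E{{\mathbb E}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\N{{\mathcal N}}
\def\Pe{{\mathcal P}}
\def\eps{\varepsilon}
\def\Tr{\operatorname{Tr}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{{\Large\bf Exact parametric correlations of chaotic scattering
for coupled Gaussian Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\par The joint distribution of the scattering matrices of a chaotic cavity at two values of an external parameter is found for broken time-reversal symmetry and any number of open channels. The two Hamiltonians are large coupled Gaussian Hermitian matrices (coupled GUE). Every Fourier coefficient of the distribution is a determinant of explicit double integrals.
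\par In particular, we obtain the autocorrelation function of the conductance in closed form. For finitely many channels this function was known only through expansions at small and large parameter difference. Our formula reproduces the second Taylor coefficient of Gossiaux, Pluha\v{r} and Weidenm\"uller~\cite{GPW}. It also gives the non-analytic terms which replace that coefficient for two and three channels.
\par The proof solves a circular model exactly, at finite size and for an arbitrary perturbation, and then transfers the solution to the Gaussian model.
\end{abstract}

\section{Introduction}

The conductance of a chaotic quantum dot fluctuates when the magnetic field or the shape of the dot is changed, and the autocorrelation function of these fluctuations is a standard measured quantity~\cite{Mar}. In the random matrix description~\cite{VWZ, Be, Al, FS} the closed dot has a large $N\times N$ Hamiltonian $H$, which is a GUE matrix when time-reversal symmetry is broken. If it is coupled to $M$ channels by an $N\times M$ matrix $W$, the {\it scattering matrix} at energy $E$ is
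\be
S_H(E) = I - 2\pi i\,W^*(E - H + i\pi WW^*)^{-1}W.   \label{eq:MW}
\ee
Two leads split the channels into groups of sizes $M_1$ and $M_2 = M-M_1$, with coordinate projections $P_1$, $P_2$. The {\it conductance} is
\be
g(S) = \Tr(P_1SP_2S^*).   \label{eq:g}
\ee
Two values of the external parameter correspond to two coupled GUE matrices $H$, $H'$, that is, to two times of Dyson's matrix Brownian motion. The problem is to find the joint law of $S_H$ and $S_{H'}$ as $N\to\infty$ with $M$ fixed, and in particular the covariance of the two conductances.

\par For $M\to\infty$ the covariance is a squared Lorentzian in the parameter difference. This was found semiclassically by Jalabert, Baranger and Stone~\cite{JBS} and by supersymmetry by Efetov~\cite{Ef} and Frahm~\cite{Fr}. Experiments, however, typically involve only a few channels. For finite $M$ supersymmetry gives exact results for two-point objects, such as the correlation of two entries of $S$~\cite{VWZ, Ma94} or of two densities of phase shifts~\cite{FySo}. The conductance covariance contains four entries of $S$. Gossiaux, Pluha\v{r} and Weidenm\"uller~\cite{GPW} (GPW below) computed its first Taylor coefficients, and Pluha\v{r} and Weidenm\"uller~\cite{PW} its asymptotic expansion at large parameter difference. They concluded that it is not a squared Lorentzian. Brownian motion models posed directly for $S$ or for its transmission eigenvalues~\cite{Rau, FP, Ma96} are tractable, but they are different models. For a pure energy shift, Novaes~\cite{No} obtained semiclassical series for higher correlations. To our knowledge, neither the conductance covariance nor the parametric joint law had been found for the model (\ref{eq:MW}) with general finite $M$.

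\par Here we find both. The main point is that the averages of the characters of the relative matrix $S_H^{-1}S_{H'}$ satisfy the Pl\"ucker relations. The simplest of these relations, which is a two-dimensional Toda equation, expresses the conductance covariance through two double integrals. We treat only the unitary symmetry class, at the center of the spectrum.

\par The paper is arranged in the following way. Section \ref{sec:models} fixes the normalization and introduces an auxiliary circular model. The results are collected in section \ref{sec:results}. In section \ref{sec:det} we prove the determinant formula for the circular model, and in section \ref{sec:hooks} we compute its entries. Section \ref{sec:GUE} passes to coupled GUE, using an estimate proved in Appendix A. In section \ref{sec:comp} we derive the corollaries and compare with the known expansions. Section \ref{sec:concl} contains concluding remarks.

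\section{Matrix models}   \label{sec:models}

Let $H$, $\tilde H$ be independent $N\times N$ GUE matrices with $\E|H_{ab}|^2 = N/\pi^2$, so that the mean level spacing at the origin tends to one. For $t\ge0$ put
\be
H' = cH + \sqrt{1-c^2}\,\tilde H, \qquad c = e^{-\pi^2t/(2N)}.   \label{eq:coupled}
\ee
The entries of the added matrix have variance $t+o(1)$, so $t$ is the square of the rescaled parameter difference. Write $[A]_m$ for the upper left $m\times m$ block of a matrix $A$. Ideal leads correspond to $W = (\sqrt N/\pi)(e_1,\dots,e_M)$, and then (\ref{eq:MW}) becomes
\be
S_H(z) = \frac{I - iK_H(z)}{I + iK_H(z)}, \qquad K_H(z) = \frac N\pi\left[(z-H)^{-1}\right]_M.   \label{eq:SK}
\ee
We call $(I-iK)(I+iK)^{-1}$ the Cayley transform of $K$.

\par The {\it circular model} is the stub model of mesoscopic physics, see e.g.~\cite{BB}. Let $n = M+N$ with $N\ge1$, and let $U$ be Haar distributed in $U(n)$, with diagonal blocks $U_{11}$, $U_{22}$ of sizes $M$, $N$. {\it Closing} the last $N$ channels by a fixed $D\in U(N)$ gives
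\be
S(D) = U_{11} + U_{12}D(I - U_{22}D)^{-1}U_{21}.   \label{eq:SD}
\ee
The inverse exists almost surely, because $\det(I-U_{22}D)$ is a nonzero real analytic function of $U$. An equivalent definition is
\be
S(D)\psi = \phi \quad\Longleftrightarrow\quad U(\psi\oplus D\zeta) = \phi\oplus\zeta \ \text{ for some } \zeta\in\C^N.   \label{eq:close}
\ee
This shows that $S(D)$ is unitary and that closing by $D_1\oplus D_2$ can be done in two steps.

\par The substitution $U\to U(I\oplus D_1)$ shows that $(S(D_1), S(D_2))$ has the law of $(S(I), S(D_1^{-1}D_2))$. For $V_1, V_2\in U(M)$, the substitution
\be
U \to (V_1\oplus I)\,U\,(V_2\oplus I)   \label{eq:inv}
\ee
fixes $U_{22}$ and sends every $S(D)$ to $V_1S(D)V_2$. Hence the pair $(S,S') = (S(I), S(D))$ is {\it bi-invariant}, by which we mean that $S$ is Haar distributed, the relative matrix
$$
\Omega = S^{-1}S'
$$
is independent of $S$, and the law of $\Omega$ is invariant under conjugation.

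\par For $\ell = (\ell_0,\dots,\ell_{m-1})\in\Z^m$ and a unitary matrix $A$ with eigenvalues $z_1,\dots,z_m$ let
$$
\chi_\ell(A) = \frac{\det(z_a^{\ell_i})}{\Delta(z)}, \qquad \Delta(z) = \det(z_a^{i}), \qquad 1\le a\le m,\ \ 0\le i<m.
$$
Strictly increasing $\ell$ give the irreducible characters of $U(m)$, of dimension $\dim_\ell = \Delta(\ell)/\Delta(0,\dots,m-1)$. All sums over $\ell$ run over such sequences. By the Peter--Weyl theorem, a bi-invariant law is determined by the numbers $\E\chi_\ell(\Omega)$.

\section{Description of the results}   \label{sec:results}

For a bounded function $F(u,v)$ and integers $i\ge0$, $0\le j<M$ define
\be
J_{ij} = \kappa_{ij}^2\int_0^\infty\! du\int_0^1\! dv\; \frac{u^i\,v^j(1-v)^{M-1-j}}{(1+u)^{M+1+i}}\,\frac{F(u,v)}{u+v}, \qquad \kappa_{ij} = \frac{(M+i)!}{(M-1-j)!\,i!\,j!}.   \label{eq:J}
\ee
The integrals converge absolutely. Arrange them into $M$ functions $\mu_0,\dots,\mu_{M-1}$ on $\Z$:
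\be
\begin{gathered}
\mu_j(k) = \delta_{jk} \quad (0\le k<M), \\
\mu_{M-1-j}(M+i) = (-1)^jJ_{ij}, \qquad \mu_j(-1-i) = (-1)^j\,\overline{J_{ij}}.
\end{gathered}   \label{eq:mu}
\ee
We denote by $\Pe_F$ the bi-invariant law, if there is one, for which
\be
\E\chi_\ell(\Omega) = \det\big(\mu_j(\ell_i)\big)_{i,j=0}^{M-1} \qquad\text{for all } \ell\in\Z^M.   \label{eq:main}
\ee
Suppose that $F_k\to F$ pointwise and boundedly, and that the laws $\Pe_{F_k}$ exist. Then $\Pe_F$ exists and $\Pe_{F_k}\to\Pe_F$ weakly, by dominated convergence and compactness of $U(M)$.

\par The first result solves the circular model.

\begin{theorem}   \label{thm:circ}
For all $M, N\ge1$ and every $D\in U(N)$ with eigenvalues $d_1,\dots,d_N$, the pair $(S(I), S(D))$ has the law $\Pe_F$ with
\be
F(u,v) = \prod_{k=1}^N\frac{1+v(d_k-1)}{1-u(d_k-1)}.   \label{eq:FD}
\ee
\end{theorem}

\noindent Each factor in (\ref{eq:FD}) has modulus at most one. Nothing is assumed about the rank or the strength of the perturbation $D-I$. The main result concerns the Hamiltonian model.

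\begin{theorem}   \label{thm:GUE}
Fix $M\ge1$, $t\ge0$ and a real energy difference $\eps$. As $N\to\infty$, the pair $(S_H(0), S_{H'}(\eps))$ converges in distribution to $\Pe_F$ with
\be
F(u,v) = \exp\big(2\pi i\eps(u+v) - 2\pi^2t\,(u+v)(1+u-v)\big).   \label{eq:Ft}
\ee
\end{theorem}

\noindent In the variables $1+2u$ and $1-2v$, the function (\ref{eq:Ft}) is the exponential in the two-level correlator of Simons and Altshuler~\cite{SA}. Here it governs the whole joint law. Non-ideal leads replace $K_H$ by $\gamma^*K_H\gamma$ with a fixed invertible matrix $\gamma$. Their limit law is therefore the image of $\Pe_F$ under a fixed M\"obius transformation of both matrices.

\begin{corollary}   \label{cor:cond}
Let $M\ge2$. In both theorems the covariance of the two conductances under $\Pe_F$ is
\be
\operatorname{Cov}\big(g(S), g(S')\big) = \frac{M_1^2M_2^2}{M^2(M^2-1)}\;C, \qquad C = \frac{|\A|^2 - |\B|^2}{M^2-1},   \label{eq:C}
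\ee
where
\begin{align}
\A &= \E\Tr\Omega = M^2\int_0^\infty\! du\int_0^1\! dv\;\frac{(1-v)^{M-1}}{(1+u)^{M+1}}\,\frac{F(u,v)}{u+v},   \label{eq:A} \\
\B &= \E\det\Omega = M^2\int_0^\infty\! du\int_0^1\! dv\;\frac{v^{M-1}}{(1+u)^{M+1}}\,\frac{F(u,v)}{u+v}.   \label{eq:B}
\end{align}
The same $C$ is the correlation coefficient of the cross sections $|S_{ab}|^2$ and $|S'_{ab}|^2$.
\end{corollary}

\noindent Since $g$ is bounded and continuous, (\ref{eq:C}) with $F$ from (\ref{eq:Ft}) is also the limit of the covariance at finite $N$. The law can be described by a density as well.

\begin{corollary}   \label{cor:dens}
In the limit of theorem \ref{thm:GUE} with $t>0$, the functions $Y_j(\omega) = \sum_{k\in\Z}\mu_j(k)\omega^{-k}$ are smooth on the unit circle. With respect to normalized arc length, the eigenvalues of $\Omega$ have the joint density
$$
\frac1{M!}\,\det(\omega_a^j)\,\det\big(Y_j(\omega_a)\big).
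$$
They form a determinantal process with kernel $\sum_{j=0}^{M-1}\omega^jY_j(\omega')$.
\end{corollary}

\noindent Finally we list the limiting forms of the autocorrelation function.

\begin{corollary}   \label{cor:asym}
Let $F$ be given by (\ref{eq:Ft}) and put $T = 2\pi^2t$. If $T = My$, $2\pi\eps = Mw$ and $M\to\infty$, then $C\to((1+y)^2+w^2)^{-1}$. If $\eps=0$ and $M\ge2$ is fixed, then
$$
C\sim\frac{M^4}{(M^2-1)\,T^2} \qquad (T\to\infty),
$$
while for $T\to0$
\be
C - 1 + \frac{2MT}{M^2-1} \;\sim\; \begin{cases} \dfrac{8\sqrt\pi}{9}\,T^{3/2}, & M=2, \\[2ex] \dfrac38\,T^2\ln\dfrac1T, & M=3, \\[2ex] \dfrac{3M^4-11M^2+36}{(M^2-1)(M^2-4)(M^2-9)}\,T^2, & M\ge4. \end{cases}   \label{eq:small}
\ee
\end{corollary}

\section{Determinant formula for the circular model}   \label{sec:det}

In this section and the next, $S = S(I)$ and $S' = S(D)$. For a contraction $A$ with eigenvalues $z_a\ne1$ let
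$$
L(A) = -\sum_a\ln(1-z_a),
$$
with the principal branch of the logarithm.

\begin{lemma}   \label{lem:add}
For fixed $Z\in U(M)$ and $D\in U(N)$, almost surely
\be
L\big(U(Z\oplus D)\big) = L(U_{22}D) + L\big(S(D)Z\big).   \label{eq:add}
\ee
\end{lemma}

\begin{proof}
The Schur complement formula gives
$$
\det\big(I - U(rZ\oplus D)\big) = \det(I-U_{22}D)\,\det\big(I - rS(D)Z\big), \qquad 0\le r\le1.
$$
Almost surely this is nonzero for all such $r$. So the two sides of (\ref{eq:add}), with $rZ$ in place of $Z$, are continuous in $r$ and have equal exponentials. They agree at $r=0$, where $U(0\oplus D)$ is block triangular.
\end{proof}

For a class function $f = \sum f_\ell\chi_\ell\in L^2(U(m))$, Schur orthogonality gives
\be
f^\sharp_m(A) := \int_{U(m)}\overline{f(Z)}f(ZA)\,dZ = \sum_\ell|f_\ell|^2\,\frac{\chi_\ell(A)}{\dim_\ell},   \label{eq:conv}
\ee
and the series converges absolutely and uniformly. Take $m=M$, $V\in U(M)$, a Haar matrix $Z\in U(M)$ independent of $U$, and a bounded function $w$ of $U_{22}$. The average of $\overline{f(SZ)}f(S'ZV)$ over $Z$ equals $f_M^\sharp(VS'S^{-1})$. By (\ref{eq:inv}), the joint law of $w$ and $S'S^{-1}$ does not change when the second variable is conjugated. Therefore
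\be
\E\big[w\,\overline{f(SZ)}f(S'ZV)\big] = \sum_\ell\frac{|f_\ell|^2}{\dim_\ell^2}\;\E\big[w\chi_\ell(\Omega)\big]\,\chi_\ell(V).   \label{eq:key}
\ee

\par We apply this to the function $\Phi = \exp(-2is\operatorname{Im}L)$ with $0<s<1$. Its factorization by lemma \ref{lem:add} and its character expansion are known from the theory of Hua--Pickrell measures~\cite{Ne, Ol}. We include the short computation. On unitary matrices $\Phi = \prod_a\varphi(z_a)$, where $\varphi(e^{i\theta}) = e^{is(\theta-\pi)}$ for $0<\theta<2\pi$. The Fourier coefficients of $\varphi$ are
$$
\hat\varphi(k) = \frac{\sin\pi s}{\pi(s-k)}.
$$
Expanding $\Phi\Delta = \det(z_a^j\varphi(z_a))$ gives $\Phi_\ell = \det(\hat\varphi(\ell_i-j))$. This is a Cauchy determinant, so on $U(m)$
\be
|\Phi_\ell|^2 = c_{m,s}\,\dim_\ell^2\,\prod_ir_m(\ell_i), \qquad r_m(k) = \prod_{j=0}^{m-1}(k-j-s)^{-2}, \qquad c_{m,s}>0.   \label{eq:Phil}
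\ee

\par Let $\ell^0 = (0,1,\dots,M-1)$, and let $\ell^0[j\to k]$ be this sequence with the entry $j$ replaced by $k$.

\begin{lemma}   \label{lem:det}
The function $\mu(\ell) = \E\chi_\ell(\Omega)$ satisfies
$$
\mu(\ell) = \det\big(\mu(\ell^0[j\to\ell_i])\big)_{i,j=0}^{M-1}, \qquad \ell\in\Z^M.
$$
\end{lemma}

\begin{proof}
By (\ref{eq:SD}) and bounded convergence, $\mu(\ell)$ is continuous in $D$. So we may assume that the $d_k$ are distinct. Put
$$
w = \overline{\Phi(U_{22})}\,\Phi(U_{22}D), \qquad \mu^s(\ell) = \E\big[w\chi_\ell(\Omega)\big].
$$
The matrix $U(Z\oplus I)$ is Haar distributed, and $U(Z\oplus I)(V\oplus D) = U(ZV\oplus D)$. Hence lemma \ref{lem:add}, (\ref{eq:key}) and (\ref{eq:Phil}) give
\be
\Phi_n^\sharp(V\oplus D) = \E\big[w\,\overline{\Phi(SZ)}\Phi(S'ZV)\big] = c_{M,s}\sum_\ell\mu^s(\ell)\prod_ir_M(\ell_i)\;\chi_\ell(V).   \label{eq:two}
\ee

\par We now compute the left-hand side directly. By (\ref{eq:conv}), (\ref{eq:Phil}) and the Cauchy--Binet formula, for $A\in U(n)$ with distinct eigenvalues $z_a$,
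$$
\Phi_n^\sharp(A) = \text{const}\cdot\frac{\det\big(\gamma_j(z_a)\big)}{\Delta(z)}, \qquad \gamma_j(z) = \sum_{k\in\Z}k^jr_n(k)z^k, \quad 0\le j<n.
$$
The coefficients of $\gamma_j$ are $O(|k|^{-n-1})$ and $n\ge2$, so $\gamma_j$ is continuously differentiable on the circle.

\par The $N\times n$ matrix $(\gamma_j(d_k))$ has a kernel of dimension at least $M$. After an invertible linear change of the functions $\gamma_j$, we may thus assume that $\gamma_0,\dots,\gamma_{M-1}$ vanish at all the $d_k$. For $A = V\oplus D$ the determinant is then block triangular. Let $z_1,\dots,z_M$ now be the eigenvalues of $V$. For almost all of them we get
$$
\Delta(z)\,\Phi_n^\sharp(V\oplus D) = \text{const}\cdot\det\big(\eta_j(z_a)\big)_{M\times M}, \qquad \eta_j(z) = \frac{\gamma_j(z)}{\prod_k(z-d_k)}.
$$
The functions $\eta_j$ are bounded and the constant does not depend on $V$. Comparing Fourier coefficients in $z_1,\dots,z_M$ with (\ref{eq:two}), we find
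$$
\mu^s(\ell) = \text{const}\cdot\det\big(\hat\eta_j(\ell_i)/r_M(\ell_i)\big).
$$
By Cramer's rule, every function of this form obeys the polynomial identity
$$
\mu^s(\ell^0)^{M-1}\mu^s(\ell) = \det\big(\mu^s(\ell^0[j\to\ell_i])\big).
$$
Now let $s\to0$. Since $|\operatorname{Im}L|\le N\pi/2$ on $N\times N$ contractions, $w\to1$ uniformly. So $\mu^s\to\mu$, and $\mu(\ell^0)=1$.
\end{proof}

\noindent For polynomial characters, lemma \ref{lem:det} is the Giambelli compatibility property of~\cite{BOS}. The conductance requires the case where $\ell$ has a negative entry.

\section{Hook characters and double integrals}   \label{sec:hooks}

Let $s_{(a|b)}$ be the Schur function of the hook with arm $a$ and leg $b$, and let $h_p$, $e_q$ be the complete and elementary symmetric functions. We use the following standard facts~\cite[Ch.~I.3]{Mac}:
\begin{gather}
\Tr A^k = \sum_{a+b+1=k}(-1)^bs_{(a|b)}(A), \qquad s_{(a|b)}(I_m) = \frac{(m+a)!}{(m-1-b)!\,a!\,b!\,(a+b+1)},   \label{eq:hook1} \\
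1 + (x+y)\sum_{a,b\ge0}s_{(a|b)}(A)\,x^ay^b = \frac{\det(I+yA)}{\det(I-xA)} = \sum_{p,q\ge0}h_p(A)e_q(A)\,x^py^q.   \label{eq:hook2}
\end{gather}
On $m\times m$ matrices $s_{(a|b)}$ vanishes if $b\ge m$. Since (\ref{eq:hook2}) is multiplicative under direct sums,
\be
s_{(a|b)}(V\oplus D) = s_{(a|b)}(D) + \sum_{i\le a,\ j\le b}s_{(i|j)}(V)\,h_{a-i}(D)\,e_{b-j}(D).   \label{eq:branch}
\ee

\begin{lemma}   \label{lem:hook}
For $i\ge0$ and $0\le j<M$ one has $\E s_{(i|j)}(\Omega) = J_{ij}$, with $F$ given by (\ref{eq:FD}).
\end{lemma}

\begin{proof}
By (\ref{eq:hook1}), $L = \sum_{a,b}(-1)^bs_{(a|b)}/(a+b+1)$ in $L^2(U(m))$, and $L$ has mean zero. So $L(U_{22}D)$ is the average of (\ref{eq:add}) over $Z$. In particular it is square integrable. Insert (\ref{eq:add}) into
$$
L_n^\sharp(V\oplus D) = \E\Big[\overline{L\big(U(Z\oplus I)\big)}\,L\big(U(ZV\oplus D)\big)\Big].
$$
The cross terms vanish on averaging over $Z$. Since $(i+j+1)s_{(i|j)}(I_M) = \kappa_{ij}$, formula (\ref{eq:key}) with $w=1$ gives
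\be
L_n^\sharp(V\oplus D) = \E\big[\overline{L(U_{22})}L(U_{22}D)\big] + \sum_{i\ge0,\ j<M}\frac{\E s_{(i|j)}(\Omega)}{\kappa_{ij}^2}\,s_{(i|j)}(V).   \label{eq:L1}
\ee
On the other hand, (\ref{eq:conv}) and (\ref{eq:hook1}) give
$$
L_n^\sharp = \sum_{a\ge0,\ b<n}\beta_{ab}\,s_{(a|b)}, \qquad \beta_{ab} = \frac{a!\,b!\,(n-1-b)!}{(n+a)!\,(a+b+1)}.
$$
We substitute (\ref{eq:branch}) into this uniformly convergent series and compare the coefficients of $s_{(i|j)}(V)$ with (\ref{eq:L1}). The result is
\be
\E s_{(i|j)}(\Omega) = \kappa_{ij}^2\sum_{p\ge0}\sum_{q=0}^N\beta_{i+p,j+q}\,h_p(D)\,e_q(D).   \label{eq:series}
\ee
Next,
\be
\beta_{ab} = \int_0^1\! dx\int_0^\infty\! dy\;\frac{x^ay^b}{x+y}\left(\frac{1-x}{1+y}\right)^n.   \label{eq:beta}
\ee
To see this, write
$$
\frac1{x+y}\left(\frac{1-x}{1+y}\right)^n = n\int_1^{1/x}\frac{(1-\rho x)^{n-1}}{(1+\rho y)^{n+1}}\,d\rho
$$
and rescale $x$ and $y$ by $\rho$. The integral becomes $nB(a+1,n)B(b+1,n-b)/(a+b+1) = \beta_{ab}$, where $B$ is Euler's beta function.

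\par Summing (\ref{eq:series}) under the integral (\ref{eq:beta}) by (\ref{eq:hook2}), we obtain
$$
\E s_{(i|j)}(\Omega) = \kappa_{ij}^2\int_0^1\! dx\int_0^\infty\! dy\;\frac{x^iy^j}{x+y}\left(\frac{1-x}{1+y}\right)^M\prod_{k=1}^N\frac{(1-x)(1+yd_k)}{(1+y)(1-xd_k)}.
$$
The interchange is allowed because the terms are dominated by those for $D=I$, for which this integral is finite. The substitution $x = u/(1+u)$, $y = v/(1-v)$ turns the result into (\ref{eq:J}).
\end{proof}

Reordering the entries of the sequence shows that $\chi_{\ell^0[M-1-j\to M+i]} = (-1)^js_{(i|j)}$. The definition of $\chi_\ell$ also gives, on unitary matrices,
$$
\chi_{\ell^0[j\to k]} = \overline{\chi_{\ell^0[M-1-j\,\to\,M-1-k]}},
$$
and $\chi_{\ell^0[j\to k]} = \delta_{jk}$ for $0\le k<M$. By lemma \ref{lem:hook}, $\mu(\ell^0[j\to k])$ is therefore the number $\mu_j(k)$ of (\ref{eq:mu}). Together with lemma \ref{lem:det}, this proves theorem \ref{thm:circ}.

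\section{Passage to coupled Gaussian matrices}   \label{sec:GUE}

The perturbation in (\ref{eq:coupled}) has full rank. We first replace it by a partial resampling of $k$ rows and columns, which can be described by closing $2k$ additional channels. Then we show that the error vanishes as $k\to\infty$, uniformly for large $N$.

\par We use the following standard facts about GUE and Haar unitary matrices, see e.g.~\cite{AGZ, Fo}. The eigenvectors can be taken Haar distributed and independent of the eigenvalues. The eigenvalues, or eigenphases, scaled to unit spacing at the origin, form a determinantal process with a projection kernel. This process converges locally in distribution to the sine process. Its one-point density $\rho$ is even and is bounded uniformly in the size. Because the kernel is a projection, $\operatorname{Var}\sum_jf(\lambda_j)\le\int f^2\rho$ for real $f$.

\par The first lemma is a two-energy form of the known equivalence between the Hamiltonian and circular descriptions~\cite{Br}. Its proof is a truncation argument of the kind used in~\cite{AW}.

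\begin{lemma}   \label{lem:energy}
Fix $m$. Let $\hat H$ be a principal block of $H$ of size $N-O(1)$, and let $X$ be an independent standard complex Gaussian matrix with $m$ columns. Let $\hat S(E)$ be the Cayley transform of
$$
\hat K(E) = \pi^{-1}X^*(E-\hat H)^{-1}X.
$$
Consider also the circular model with $m$ open channels and $n = m+N$. As $N\to\infty$, the pairs $(\hat S(0), \hat S(\eps))$ and $(S(I), S(e^{2\pi i\eps/n}I))$ converge in distribution to the same limit.
\end{lemma}

\begin{proof}
Write the eigenvalues of $U$ as $e^{-2\pi i\lambda_j/n}$ with $|\lambda_j|\le n/2$. Let $\psi_j\in\C^m$ consist of the first $m$ components of the $j$-th eigenvector. For $z = e^{2\pi iE/n}$, the Schur complement formula gives $[(I-zU)^{-1}]_m = (I-zS(zI))^{-1}$. It follows that $-zS(zI)$ is the Cayley transform of
$$
\sum_j\psi_j\psi_j^*\cot\frac{\pi(E-\lambda_j)}n.
$$
We can realize $\psi_j = (\sum_lx_lx_l^*)^{-1/2}x_j$ with independent standard Gaussian vectors $x_j\in\C^m$, and $n^{-1}\sum_l x_lx_l^*\to I$. Also $z\to1$, and the common sign does not affect the law of the pair, by (\ref{eq:inv}).

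\par So in both models it is enough to study, jointly for $E=0$ and $E=\eps$, the sums
$$
\sum_jx_jx_j^*\,f(E-\lambda_j), \qquad f(\lambda) = \frac1{\pi\lambda} \quad\text{or}\quad f(\lambda) = \frac1n\cot\frac{\pi\lambda}n.
$$
For fixed $R$, the parts with $|\lambda_j|\le R$ converge in distribution to the same functional of the sine process with Gaussian marks.

\par For large $R$, the entries of the remaining parts have variance at most $2\int_{|\lambda|>R}f(E-\lambda)^2\rho\,d\lambda = O(1/R)$. Since $f$ is odd and $\rho$ is even, their means are bounded by
$$
\int_{\lambda>R}|f(\lambda+E)-f(\lambda-E)|\,\rho\,d\lambda = O(1/R).
$$
Both bounds are uniform in $N$. Letting $R\to\infty$ proves the lemma.
\end{proof}

Put $\alpha = \pi^2t/4$. For $k\ge1$ define $\theta\in[0,\pi/2)$ by $\cos\theta = e^{-\alpha/k}$. Let $c_a = \cos\theta$ for $M<a\le M+k$, let $c_a=1$ for the other $a$, and set
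$$
H^{(k)}_{ab} = c_ac_bH_{ab} + \sqrt{1-c_a^2c_b^2}\;\tilde H_{ab}.
$$

\begin{lemma}   \label{lem:rows}
As $N\to\infty$, the pair $(S_H(0), S_{H^{(k)}}(\eps))$ converges in distribution to $\Pe_{F_k}$, where
\be
F_k(u,v) = e^{2\pi i\eps(u+v)}\left(\frac{1-4v(1-v)\sin^2\theta}{1+4u(1+u)\sin^2\theta}\right)^k.   \label{eq:Fk}
\ee
\end{lemma}

\begin{proof}
The matrices $H$ and $H^{(k)}$ share their lower right block $\hat H$ of size $N-M-k$. Let $(\sqrt N/\pi)X_a$ and $(\sqrt N/\pi)\tilde X_a$ be the parts of the $a$-th columns of $H$ and $\tilde H$ that lie in the rows of $\hat H$. We use lemma \ref{lem:energy} with $m = M+2k$ and
$$
X = (X_1,\dots,X_{M+k},\tilde X_{M+1},\dots,\tilde X_{M+k}).
$$
Define an isometry $Q_\theta:\C^{M+k}\to\C^m$ by $Q_\theta e_a = e_a$ for $a\le M$ and $Q_\theta e_a = \cos\theta\,e_a+\sin\theta\,e_{a+k}$ for $a>M$. The lower left block of $H^{(k)}$ is $(\sqrt N/\pi)XQ_\theta$, and its upper left block is of order $\sqrt N$. The Schur complement formula gives
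\be
K_{H^{(k)}}(\eps) = K_\theta + o(1), \qquad K_\theta = -\big[(Q_\theta^*\hat K(\eps)Q_\theta)^{-1}\big]_M,   \label{eq:Kth}
\ee
where $o(1)$ tends to zero in probability. Here we used that the limit of $\hat S(\eps)$ is Haar distributed. Thus the limit of $\hat K(\eps)$ has a density, and its compression by $Q_\theta$ is almost surely invertible. Formula (\ref{eq:Kth}) also holds for $K_H(0)$, with $Q_0$ and $\hat K(0)$.

\par Write vectors of $\C^m = \C^M\oplus\C^{2k}$ as $\xi = \xi_1\oplus\xi_2$. The range of $Q_\theta$ is $\C^M\oplus\Lambda_\theta$ for a $k$-dimensional subspace $\Lambda_\theta\subset\C^{2k}$. Let $\sigma_\theta$ be the reflection equal to $1$ on $\Lambda_\theta$ and to $-1$ on $\Lambda_\theta^\perp$. Given $\eta_1\in\C^M$, put
$$
\xi = Q_\theta(Q_\theta^*\hat KQ_\theta)^{-1}(\eta_1\oplus0).
$$
Then $\xi_1 = -K_\theta\eta_1$ and $\xi_2\in\Lambda_\theta$, and $\eta := \hat K\xi$ equals $\eta_1\oplus\eta_2$ with $\eta_2\perp\Lambda_\theta$. Consequently
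$$
\hat S(\xi+i\eta) = \xi-i\eta, \qquad \xi_2+i\eta_2 = \sigma_\theta(\xi_2-i\eta_2).
$$
By (\ref{eq:close}), the closing of $\hat S$ by $\sigma_\theta$ maps $\xi_1+i\eta_1 = i(I+iK_\theta)\eta_1$ to $\xi_1-i\eta_1 = -i(I-iK_\theta)\eta_1$. So this closing is minus the Cayley transform of $K_\theta$.

\par Closing is continuous outside a closed Haar null set. By lemma \ref{lem:energy} and the properties listed in section \ref{sec:models}, our pair thus has the same limit as the circular pair $(S(I), S(D))$ with $M$ open channels and
$$
D = \sigma_0\sigma_\theta\oplus e^{2\pi i\eps/n}I_N, \qquad n = m+N.
$$
The rotation $\sigma_0\sigma_\theta$ has the eigenvalues $e^{\pm2i\theta}$, each $k$ times. For this $D$ the function (\ref{eq:FD}) tends to (\ref{eq:Fk}), and theorem \ref{thm:circ} finishes the proof.
\end{proof}

\begin{lemma}   \label{lem:compare}
Let $\phi$, $\psi$ be polynomials in the entries of a matrix and of its adjoint. Then
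$$
\lim_{k\to\infty}\limsup_{N\to\infty}\Big|\E\,\phi(S_H(0))\big[\psi(S_{H'}(\eps)) - \psi(S_{H^{(k)}}(\eps))\big]\Big| = 0.
$$
\end{lemma}

\begin{proof}
We work in $L^2$ of the law of $H$. Let $\nu_{ab} = \nu_{ba}$ be the Ornstein--Uhlenbeck number operator of the entry $H_{ab}$. It multiplies a product of Hermite polynomials by its degree in the real and imaginary parts of that entry. The operators
$$
\N_a = 2\nu_{aa} + \sum_{b\ne a}\nu_{ab}
$$
are nonnegative and commute. Let $\N^{(k)}$, $\N'$ and $\N$ be their arithmetic means over $M<a\le M+k$, over $a>M$, and over all $a$, respectively. By Mehler's formula,
$$
\E[h(H^{(k)})\,|\,H] = e^{-\alpha\N^{(k)}}h, \qquad \E[h(H')\,|\,H] = e^{-\alpha\N}h.
$$
Put $h_\eta = \psi(S_H(\eps+i\eta))$ for $\eta\ge0$. Since $\phi$ is bounded on $U(M)$, it is enough to estimate $\|(e^{-\alpha\N^{(k)}} - e^{-\alpha\N})h_0\|$. For $\eta>0$, the spectral theorem bounds this norm by
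\be
2\|h_0-h_\eta\| + \alpha\|(\N^{(k)}-\N)h_\eta\|.   \label{eq:split}
\ee

\par Consider the first term. With probability at least $1-O(\delta)$ there is no eigenvalue of $H$ within $\delta$ of $\eps$. On this event
$$
\|K_H(\eps+i\eta)-K_H(\eps)\| \le \frac{\eta N}\pi\sum_{|\lambda_j-\eps|>\delta}\frac{|\psi_j|^2}{(\lambda_j-\eps)^2},
$$
where $\psi_j$ consists of the first $M$ components of the $j$-th eigenvector. The right-hand side has mean $O(\eta/\delta)$. The Cayley transform is bounded and Lipschitz on matrices with $\operatorname{Im}K\le0$. Taking $\delta = \sqrt\eta$, we see that $\|h_0-h_\eta\|\to0$ as $\eta\to0$, uniformly in $N$.

\par For the second term we use the bound
\be
b_\eta := \sup_{N,\,a}\|\N_ah_\eta\|<\infty \qquad (\eta>0),   \label{eq:bound}
\ee
which is proved in Appendix A. It gives $\|(\N-\N')h_\eta\|\le2Mb_\eta/N$. The function $h_\eta$ is invariant under permutations of the indices $a>M$. So for $a,b>M$ the inner product $\langle\N_ah_\eta,\N_bh_\eta\rangle$ depends only on whether $a=b$. The coefficients of the $\N_a$ in $\N^{(k)}-\N'$ have sum zero, and the sum of their squares is at most $1/k$. Hence
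$$
\|(\N^{(k)}-\N')h_\eta\|^2\le2b_\eta^2/k.
$$
Now let $N\to\infty$, then $k\to\infty$, and then $\eta\to0$ in (\ref{eq:split}).
\end{proof}

As $k\to\infty$ we have $4k\sin^2\theta\to8\alpha = 2\pi^2t$. Also $u(1+u)+v(1-v) = (u+v)(1+u-v)$. So $F_k$ converges pointwise and boundedly to the function $F$ in (\ref{eq:Ft}), and $\Pe_{F_k}\to\Pe_F$. By lemmas \ref{lem:rows} and \ref{lem:compare}, all moments of $(S_H(0), S_{H'}(\eps))$ converge to those of $\Pe_F$. This proves theorem \ref{thm:GUE}.

\section{Conductance correlations and comparison with the supersymmetry expansions}   \label{sec:comp}

\begin{proof}[Proof of corollary \ref{cor:cond}]
By Schur's lemma, the mean of $\Omega$ in the irreducible representation with character $\chi_\ell$ is the scalar $\E\chi_\ell(\Omega)/\dim_\ell$. Since $S' = S\Omega$ with independent factors, every matrix coefficient $f$ of that representation satisfies
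\be
\E[f(S')\,|\,S] = \frac{\E\chi_\ell(\Omega)}{\dim_\ell}\,f(S).   \label{eq:cond}
\ee
Let $P_i^0 = P_i-(M_i/M)I$. Then $g(S)-M_1M_2/M = \Tr(P_1^0SP_2^0S^*)$ is a matrix coefficient of the adjoint representation on traceless matrices. So is $|S_{ab}|^2-1/M$. By Schur orthogonality, the variance of $g$ is $\Tr(P_1^0)^2\,\Tr(P_2^0)^2/(M^2-1)$, which is the prefactor in (\ref{eq:C}).

\par The adjoint representation has dimension $M^2-1$, character $|\Tr\Omega|^2-1$, and $\ell = (-1,1,2,\dots,M-2,M)$. For this $\ell$ all rows of (\ref{eq:main}) except the first and the last are unit vectors. Thus
\be
\E|\Tr\Omega|^2-1 = \mu_0(-1)\mu_{M-1}(M) - \mu_{M-1}(-1)\mu_0(M) = |J_{00}|^2-|J_{0,M-1}|^2.   \label{eq:Toda0}
\ee
It remains to note that $s_{(0|0)} = \Tr$, $s_{(0|M-1)} = \det$ and $\kappa_{00} = \kappa_{0,M-1} = M$.
\end{proof}

Formulas (\ref{eq:cond}) and (\ref{eq:main}) give the covariance of any two polynomial observables, for instance of the shot noise, as a finite sum of determinants. They also connect the problem with the Toda lattice. By (\ref{eq:main}), the averages
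$$
\tau_p(x,y) = \E\big[(\det\Omega)^p\,e^{x\Tr\Omega+y\Tr\Omega^{-1}}\big]
$$
equal $\det(f_j(p+i))$, where $f_j(k) = \sum_{a,b\ge0}\mu_j(k+a-b)x^ay^b/(a!\,b!)$. Such Casorati determinants solve the two-dimensional Toda equation~\cite{HOS},
$$
\tau_p\,\prt_x\prt_y\tau_p - \prt_x\tau_p\,\prt_y\tau_p = \tau_p^2-\tau_{p+1}\tau_{p-1},
$$
and (\ref{eq:Toda0}) is this equation at $p=x=y=0$.

\begin{proof}[Proof of corollary \ref{cor:dens}]
We have $|F|\le e^{-2\pi^2tu^2}$, $(u/(1+u))^i\le e^{-i/(1+u)}$ and $\kappa_{ij} = O(i^M)$. So $J_{ij}$ decays faster than any power of $i$. Hence the $Y_j$ are smooth, and $\Omega$ has the density $\sum_\ell\E\chi_\ell(\Omega)\,\overline{\chi_\ell}$ with respect to Haar measure. Multiplying by the Weyl factor $|\Delta(\omega)|^2/M!$ and applying the Cauchy--Binet formula to (\ref{eq:main}) gives the stated density. For $0\le i,j<M$ the mean of $\omega^iY_j(\omega)$ over the circle is $\mu_j(i) = \delta_{ij}$. The kernel is therefore that of a biorthogonal ensemble~\cite{Bo}.
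\end{proof}

\begin{proof}[Proof of corollary \ref{cor:asym}]
For $M\to\infty$, replace $u,v$ by $u/M, v/M$ in (\ref{eq:A}). The integrand of $\A/M$ is dominated by $e^{-v/2}(1+u)^{-1}(uv)^{-1/2}$. Hence
$$
\frac\A M\to\int_0^\infty\!\!\int_0^\infty\frac{e^{-(1+y-iw)(u+v)}}{u+v}\,du\,dv = \frac1{1+y-iw}.
$$
Since $|\B|\le1$, the first statement follows.

\par From now on $\eps=0$, so $F = e^{-Tq}$ with $q = (u+v)(1+u-v)$. Let $T\to\infty$. In the region $v\ge1/2$ we have $q\ge(u+1-v)/2$, and this region contributes $O(T^{-2})$ to $\A$ and $\B$. In the region $v\le1/2$ we have $q\ge(u+v)/2$. Rescaling $u,v$ by $T$ there gives $T\A\to M^2$ and $T\B\to0$ by dominated convergence.

\par For $T\to0$, view $\A$ and $\B$ as averages $\langle e^{-Tq}/(u+v)\rangle$ over independent variables $p = 1+u$ and $v$. Here $p$ has density $Mp^{-M-1}$, so $\langle p^k\rangle = M/(M-k)$ for $k<M$. The variable $v$ has density $M(1-v)^{M-1}$ for $\A$ and $Mv^{M-1}$ for $\B$. At $T=0$ we have $\A=M$ and $\B=1$, by theorem \ref{thm:circ} with $D=I$. Computing $\langle p-v\rangle$, we get
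$$
\A = M-\frac{M^2+1}{M^2-1}\,T+R_\A, \qquad \B = 1-\frac{2M}{M^2-1}\,T+R_\B.
$$
The remainders are the two averages of $r = (e^{-Tq}-1+Tq)/(u+v)$, and $0\le r\le\min(Tp,\,T^2p^3/2)$. In particular both are $O(T^{3/2})$, so
\be
\A^2-\B^2 = M^2-1-2MT+T^2+2(MR_\A-R_\B)+O(T^{5/2}).   \label{eq:exp}
\ee

\par For $M=2$, substitute $p = x/\sqrt T$. By dominated convergence, both remainders are asymptotic to
$$
2T^{3/2}\int_0^\infty\frac{e^{-x^2}-1+x^2}{x^4}\,dx = \frac{4\sqrt\pi}3\,T^{3/2}.
$$
For $M=3$, use $r = T^2p^3/2+O(T^2p^2+T^3p^5)$ for $p\le T^{-1/2}$ and $r\le Tp$ for larger $p$. Both remainders equal $\frac34T^2\ln(1/T)+O(T^2)$. For $M\ge4$, each remainder is asymptotic to $\frac12T^2\langle(p-1+v)(p-v)^2\rangle$. Inserting the moments of $p$ and $v$ gives
$$
\frac{2(MR_\A-R_\B)}{T^2}\to\frac{M(M-1)}{(M-2)(M-3)}+\frac{M(M+1)}{(M+2)(M+3)}.
$$
Substitution into (\ref{eq:exp}) gives the three cases of (\ref{eq:small}).
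\end{proof}

At $w=0$, the large $M$ limit is the squared Lorentzian of~\cite{JBS, Ef, Fr}, because $y$ is proportional to the square of the parameter difference. For a comparison at finite $M$, take $M_1=M_2=M/2$ and identify $T$ with $8$ times the field parameter of GPW. By (\ref{eq:C}) and (\ref{eq:small}), the coefficient of the square of that parameter in the covariance is
$$
\frac{16M^2(3M^4-11M^2+36)}{(M^2-1)^2(M^2-4)(M^2-9)}.
$$
This is formula (127) of~\cite{GPW}, which was obtained there by supersymmetry. Its poles at $M=2$ and $M=3$ correspond to the first two lines of (\ref{eq:small}). The case $M=2$ is that of two single-mode leads.

\section{Conclusions}   \label{sec:concl}

For broken time-reversal symmetry, the joint law of two scattering matrices is given by the double integrals (\ref{eq:J}) through the determinant formula (\ref{eq:main}). The perturbation enters only through the function $F$. The conductance autocorrelation function needs just two of these integrals, for any number of channels and any difference of parameter and energy.

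\par The orthogonal and symplectic classes are not covered. Lemma \ref{lem:add} does not depend on the symmetry class, but lemma \ref{lem:det} uses the determinant form of the characters of $U(m)$. Joint laws at three or more parameter values are not covered either, since they are not determined by the spectrum of one relative matrix.

\section*{Appendix A}

Here we prove the bound (\ref{eq:bound}). Fix $\eta>0$ and let $z$, $z'$ take the values $\eps\pm i\eta$. Put $G(z) = (z-H)^{-1}$, and for all indices $p,q$ define
$$
K_{pq}(z) = \frac N\pi G_{pq}(z), \qquad K_{pq}(z,z') = \frac N\pi\big(G(z)G(z')\big)_{pq}.
$$
With the Wirtinger derivatives $\prt_{ab} = \prt/\prt H_{ab}$,
$$
\N_a = \sum_{b=1}^N\Big(H_{ab}\prt_{ab}+H_{ba}\prt_{ba}-\frac{2N}{\pi^2}\,\prt_{ab}\prt_{ba}\Big).
$$
From $\prt_{ab}G_{pq} = G_{pa}G_{bq}$ and $HG = zG-I$ we obtain
\begin{align*}
\sum_b(H_{ab}\prt_{ab}+H_{ba}\prt_{ba})K_{pq} &= K_{pa}(zG_{aq}-\delta_{aq})+(zG_{pa}-\delta_{pa})K_{aq}, \\
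\frac N{\pi^2}\sum_b\prt_{ab}\prt_{ba}K_{pq} &= \frac1\pi\big(K_{pa}K_{aq}\Tr G+K_{aa}K_{pq}(z,z)\big), \\
\frac N{\pi^2}\sum_b\prt_{ab}K_{pq}(z)\,\prt_{ba}K_{rs}(z') &= \frac1\pi K_{pa}(z)K_{as}(z')K_{rq}(z',z),
\end{align*}
where the omitted arguments are $z$.

\par The function $h_\eta$ is a polynomial in the entries of $(I+iK_H(\eps+i\eta))^{-1}$ and $(I-iK_H(\eps-i\eta))^{-1}$. Both matrices have norm at most one. So the first and second derivatives of $h_\eta$ with respect to the variables $K_{pq}(z)$, $p,q\le M$, are bounded uniformly in $N$. By the chain rule, $|\N_ah_\eta|$ is bounded by a fixed polynomial in the moduli of a fixed number of quantities of the form
$$
\Tr f(H), \qquad Nf(H)_{pq}, \qquad\text{where}\quad f(\lambda) = \frac1{z-\lambda} \ \ \text{or}\ \ \frac1{(z-\lambda)(z'-\lambda)}.
$$
It remains to show that all moments of these quantities are bounded uniformly in $N$.

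\par Let $f_1$ be one of $\pm\operatorname{Re}f$, $\pm\operatorname{Im}f$. It is bounded and square integrable, and its even part is integrable. Let $\Pi$ be the projection kernel of the GUE eigenvalues. Then
$$
\E e^{\Tr f_1(H)} = \det\big(I+\Pi(e^{f_1}-1)\Pi\big) \le \exp\int(e^{f_1}-1)\rho\,d\lambda.
$$
The right-hand side is bounded because $\rho$ is even and uniformly bounded. So $\Tr f(H)$ has bounded moments. The same holds for $\Tr|f(H)|^2$, which is at most a constant times $\Tr G(z)G(\bar z)$.

\par Let $x\in\C^N$ be an independent standard complex Gaussian vector. In the eigenbasis of $H$,
$$
x^*f(H)x = \Tr f(H)+\sum_j(|x_j|^2-1)f(\lambda_j).
$$
Given $H$, the last sum has independent centered terms, and its $2r$-th absolute moment is at most $c_r(\Tr|f(H)|^2)^r$. Thus $x^*f(H)x$ has bounded moments.

\par Put $e = x/|x|$. The conditional expectation of $x^*f(H)x$ given $H$ and $e$ is $Ne^*f(H)e$, so this quantity has bounded moments by Jensen's inequality. By unitary invariance of $H$, the same is true for every fixed unit vector $e$. Polarization then gives the bound for $Nf(H)_{pq}$, which completes the proof of (\ref{eq:bound}).

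\end{document}
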